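\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand\Sym{{\mathcal S}}
\def\mn{\mbox{-}}

\title[Permutations avoiding a consecutive pattern]{A short proof of the
growth theorem for permutations avoiding a consecutive pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elizalde proved that the proportion of permutations of size $n$ avoiding a
consecutive pattern of length at least $3$ lies between two decaying
exponentials, and that its $n$-th root converges. We give a short proof that
uses no generating functions and no earlier enumeration. The lower bound comes
from permutations whose entries are in turn low, middle and high. A separate
argument recovers the best lower bound on the limit that holds for all patterns.
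\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Marcus and Tardos~\cite{MT}, only exponentially many
permutations of size $n$ avoid a given classical pattern. Consecutive patterns,
whose occurrences must occupy adjacent positions, are much easier to avoid.
Elizalde~\cite[Theorem~4.1]{Eli} showed that if $\sigma$ is such a pattern, of
length $k\ge3$, then the number $\alpha_n(\sigma)$ of permutations avoiding it
lies between $c^nn!$ and $d^nn!$ for some $0<c,d<1$, and that
$\sqrt[n]{\alpha_n(\sigma)/n!}$ has a limit.

The difficulty is in the lower bound. In~\cite{Eli} it is deduced from the
asymptotics of $\alpha_n(123)$ and $\alpha_n(132)$, which Elizalde and
Noy~\cite{EN} had found by deriving differential equations for the generating
functions, solving them, and locating the dominant singularities. Later
approaches give finer information. Ehrenborg, Kitaev and Perry~\cite{EKP}
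obtained an asymptotic formula for $\alpha_n(\sigma)$ from the spectral theory
of integral operators. Perarnau~\cite{Per} obtained a lower bound that is very
accurate for long patterns from a one-sided local lemma. It requires an
$x\in(0,1)$ with $x(1-x)^{k-1}\ge1/k!$, so it does not cover $k=3$.
Rastegar~\cite{Ras} used recursive inequalities to bound the limit by roots of
polynomials that depend on the pattern.

In this note the lower bound is reduced to one observation. If the entries of a
permutation run low, middle, high, low, middle, high, and so on, then only three
of the six consecutive patterns of length $3$ can occur in it. If they run in
the opposite direction, only the other three can. Thus every pattern is avoided
by one of two large families of permutations.

The closest earlier result that we know is due to Kitaev and
Mansour~\cite[Section~3]{KM}, who showed that $nE_{n-1}$ permutations of size
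$n$ avoid $123$, $231$ and $312$ simultaneously, where $E_n$ is the $n$-th Euler
number. Our two families are subsets of that class and of its mirror image,
chosen so that counting them is immediate. Prescribing values periodically is
not claimed as a new device. With two levels in place of three, it produces
permutations avoiding the generalized pattern $12\mn34$, for which a lower bound
was given by Cooper, Lundberg and Nagle~\cite{CLN}. For the upper bound and the
limit we keep the idea from~\cite{Eli} of cutting a permutation into blocks,
which is also used in~\cite{Per,Ras}. Blocks of equal length suffice, and then
the usual proof of Fekete's lemma shrinks to one line.

Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:asymp} contains
the whole proof of the theorem. The last two sections are supplements. In
Section~\ref{sec:132} we recover the numerical bound on the limit that appears
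at the end of the proof in~\cite{Eli}, and in Section~\ref{sec:other} we treat
patterns with dashes.

\section{Preliminaries}\label{sec:prel}

\subsection{Consecutive patterns}
Write $\Sym_n$ for the set of permutations of $\{1,\dots,n\}$. The
\emph{reduction} $\rho(u)$ of a word $u$ of $n$ distinct real numbers is the
element of $\Sym_n$ whose entries are in the same relative order as those
of~$u$. A \emph{factor} of a word is a block of adjacent entries. An
\emph{occurrence} of the consecutive pattern $\sigma\in\Sym_k$ is a factor with
reduction $\sigma$, and a word with no occurrence \emph{avoids} $\sigma$. The
number of elements of $\Sym_n$ that avoid $\sigma$ is $\alpha_n(\sigma)$, and we
put $p_n=\alpha_n(\sigma)/n!$.

\subsection{Random permutations}
We use the standard model of a random permutation, as in~\cite{EKP}. Let
$x_1,x_2,\dots$ be independent and uniformly distributed on the interval
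$(0,3)$. They are distinct with probability one, and by symmetry any $n$ of them
are equally likely to be in each of the $n!$ relative orders. Hence $p_n$ is the
probability that $x_1\cdots x_n$, or any other fixed factor of length $n$,
avoids~$\sigma$.

\section{Asymptotic enumeration}\label{sec:asymp}

\begin{theorem}[\cite{Eli}]\label{th:main}
For every consecutive pattern $\sigma\in\Sym_k$ with $k\ge3$, the following
hold.
\begin{enumerate}
\item There are constants $0<c,d<1$ such that
$c^nn!<\alpha_n(\sigma)<d^nn!$ for all $n\ge k$.
\item The limit $w=\lim_{n\to\infty}(\alpha_n(\sigma)/n!)^{1/n}$ exists, and
$0<w<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both parts will follow from the inequalities
\begin{equation}\label{eq:main}
3^{-n}<p_n\le p_m^{\lfloor n/m\rfloor}\qquad(m,n\ge1).
\end{equation}

Call $\lfloor x_i\rfloor\in\{0,1,2\}$ the \emph{level} of $x_i$. If the levels
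of $x_1\cdots x_n$ form a factor of $012012012\cdots$, then any three adjacent
entries reduce to
$$123,\quad 231\quad\text{or}\quad 312.$$
If they form a factor of $210210210\cdots$, then any three adjacent entries
reduce to
$$321,\quad 213\quad\text{or}\quad 132.$$
Each of these two events has probability $3\cdot3^{-n}$. The two lists are
disjoint, so one of them omits $\rho(\sigma_1\sigma_2\sigma_3)$, and on the
corresponding event $x_1\cdots x_n$ avoids $\sigma$. This proves the left
inequality.

For the right one, cut $\lfloor n/m\rfloor$ disjoint factors of length $m$ from
$x_1\cdots x_n$. They are independent, each avoids $\sigma$ with probability
$p_m$, and all of them must do so if $x_1\cdots x_n$ does.

Now $p_k=1-1/k!$, and $\lfloor n/k\rfloor>n/(2k)$ for $n\ge k$. So
\eqref{eq:main} with $m=k$ gives part~(i), with $c=1/3$ and
$d=(1-1/k!)^{1/(2k)}$.

Taking $n$-th roots in \eqref{eq:main} shows that
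$\limsup_n p_n^{1/n}\le p_m^{1/m}$ for every $m$. Hence
$\limsup_n p_n^{1/n}\le\liminf_m p_m^{1/m}$, so the limit exists. By part~(i) it
lies in $[c,d]$.
\end{proof}

\section{The patterns $123$ and $132$}\label{sec:132}

Theorem~\ref{th:main} does not specify the constants, but the proof
in~\cite{Eli} also shows that $w\ge1/z_0\approx0.7839769$, where $z_0$ is the
positive solution of $\int_0^{z}e^{-t^2/2}\,dt=1$. This bound is attained by
$\sigma=132$, as shown in~\cite{EN}. So that nothing is lost, we prove it here
as well. The decomposition at the smallest entry is the one behind the
increasing binary trees of~\cite{EN}. Since we need only an inequality, we can
treat $123$ and $132$ together and work with a real variable.

\begin{prop}\label{prop:132}
The limit in Theorem~\ref{th:main} satisfies $w\ge1/z_0$.
\end{prop}

\begin{proof}
A word avoiding $\rho(\sigma_1\sigma_2\sigma_3)$ also avoids $\sigma$, and
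$\alpha_n(\sigma)$ is unchanged when $\sigma$ is reversed or complemented. We
may therefore assume that $\sigma$ is $123$ or $132$. Call a word $u$ of
distinct positive numbers \emph{good} if $0u$ avoids $\sigma$, and let $b_n$ be
the probability that $x_1\cdots x_n$ is good. Then $1=b_0=b_1\ge b_2\ge\cdots$
and $b_n\le p_n$.

For $n\ge1$, write $x_1\cdots x_{n+1}=uyv$, where $y$ is the smallest entry. The
length $i$ of $u$ is uniform on $\{0,\dots,n\}$. Given $i$, the reductions of
$u$ and $v$ are independent and uniform, so both words are good with probability
$b_ib_{n-i}$. Suppose that they are. Then $0u$ and $yv$ avoid $\sigma$, so an
occurrence of $\sigma$ in $0uyv$ must contain $y$ and start to the left of it.
As $\sigma_1=1$, it must start at $0$. This forces $i=0$ if $\sigma=123$, and
$i=1$ if $\sigma=132$. For every other $i$ the word $uyv$ is good. The one
exceptional term $b_ib_{n-i}$ is at most $b_{n-1}$, and so
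$$(n+1)b_{n+1}\ge\sum_{i=0}^nb_ib_{n-i}-b_{n-1}.$$
This holds for $n=0$ too, if we set $b_{-1}=0$.

Since $b_n\le p_n$, the series $B(z)=\sum_{n\ge0}b_nz^n$ converges on $[0,1/w)$.
Multiplying the last inequality by $z^n$ and summing gives $B'\ge B^2-zB$ on
that interval. The function
$$f(z)=\frac{e^{-z^2/2}}{B(z)}+\int_0^ze^{-t^2/2}\,dt$$
therefore satisfies $f(0)=1$ and $f'=e^{-z^2/2}(B^2-zB-B')/B^2\le0$. It follows
that $\int_0^ze^{-t^2/2}\,dt<1$ for all $z\in[0,1/w)$, which means that
$1/w\le z_0$.
\end{proof}

\section{Other patterns}\label{sec:other}

In a \emph{generalized pattern}, as defined by Babson and
Steingr\'{\i}msson~\cite{BS}, some neighboring letters are separated by dashes,
and the corresponding entries of an occurrence need not be adjacent. Part~(i) of
Theorem~\ref{th:main} is extended in~\cite[Section~4]{Eli} to generalized
patterns having three successive letters $\sigma_i\sigma_{i+1}\sigma_{i+2}$ with
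no dash between them. Our proof covers this case with the same constants. For
the lower bound, choose the list that omits
$\rho(\sigma_i\sigma_{i+1}\sigma_{i+2})$. For the upper bound, a permutation
avoiding $\sigma$ also avoids the consecutive pattern with the same letters.

The argument does not give the finer estimate
$\alpha_n(\sigma)\sim\gamma\,w^nn!$ for consecutive patterns, which is recorded
in~\cite{Eli} as a conjecture of Warlimont and was proved in~\cite{EKP}. It
would be interesting to have a comparably short proof of that result.

\end{document}
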